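\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\s{\subseteq}
\def\bks{\setminus}
\def\rest{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[The Milner--Sauer conjecture and pcf]{The Milner--Sauer conjecture follows from the pcf conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Milner--Sauer conjecture asserts that a poset of singular cofinality $\lambda$ has an antichain of size $\cf(\lambda)$. So far it has been derived from upper bounds on covering numbers, and these bounds can consistently fail.

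We derive it from Shelah's pcf conjecture. For cofinality $\omega_1$ we also derive it from Martin's axiom $\mathrm{MA}_{\aleph_1}$, at $\lambda=\aleph_{\omega_1}$ and at every $\lambda>2^{\aleph_0}$, with no hypothesis on singular cardinals.

The method gives an uncountable version of Pouzet's theorem in ZFC: a sufficiently directed poset with no antichain of size $\kappa$ is Tukey equivalent to a product of fewer than $\kappa$ regular cardinals. Whether the conjecture itself is a theorem of ZFC remains open.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $\langle P,\le\rangle$ be a poset and $A\s P$. As in \cite{rinot}, we write $\underline A$ for the set of elements lying below some member of $A$, and $\overline A$ for the set of those lying above some member of $A$. The least size of a set $Y\s P$ with $A\s\underline Y$ is denoted by $\cf_P(A)$, and $\cf(P):=\cf_P(P)$ is the \emph{cofinality} of $P$. An \emph{antichain} is a set of pairwise incomparable elements.

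A poset without infinite antichains is a finite union of directed sets, and the cofinal structure of these is known:

\begin{thm}[Pouzet \cite{pouzet}]\label{pouzet}
A directed poset with no infinite antichain has a cofinal subset isomorphic to a finite product of regular cardinals.
\end{thm}

Thus singular cofinality forces an infinite antichain, and one asks how large an antichain it forces.

\begin{conj}[Milner--Sauer \cite{MiSa}]
Assume $\lambda>\cf(\lambda)=\kappa$. Every poset of cofinality $\lambda$ has an antichain of size $\kappa$.
\end{conj}

This was verified under successively weaker assumptions: by Milner and Prikry \cite{MiPr} when $\mu^{<\kappa}<\lambda$ for all $\mu<\lambda$, by Milner and Pouzet \cite{MiPo} when $\lambda^{<\kappa}=\lambda$, and by Rinot \cite{rinot0} and independently Magidor when $\cf([\lambda]^{<\kappa},\s)=\lambda$. The number of antichains was studied by Hajnal and Sauer \cite{HaSa} and by Gorelic \cite{gorelic}. The strongest published result known to us is the following.

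\begin{thm}[Rinot \cite{rinot}]\label{rinot}
Assume $\lambda>\cf(\lambda)=\kappa$.

If $\cov(\lambda,\mu,\kappa,2)=\lambda$ for some $\mu<\lambda$, then every poset of cofinality $\lambda$ has $\lambda^\kappa$ antichains of size $\kappa$.
\end{thm}

All these assumptions bound the \emph{size} of the possible cofinalities of products of fewer than $\kappa$ cardinals close to $\lambda$. Gitik \cite{gitik2,gitik} has since obtained models with uncountably many cardinals of countable cofinality whose pseudopowers all exceed their supremum. At the limit of the first $\omega_1$ of them, the hypothesis of Theorem \ref{rinot} fails.

We show that it suffices to bound the \emph{number} of possible cofinalities. Recall that Shelah's \emph{pcf conjecture} states that $|\pcf(b)|=|b|$ for every set $b$ of regular cardinals with $|b|<\min(b)$.

\begin{thm}\label{main}
Assume $\lambda>\cf(\lambda)=\kappa$, and let $P$ be a poset of cofinality $\lambda$.
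\begin{itemize}
\item[(a)] If $|\pcf(b)\cap\lambda|<\kappa$ for every set $b$ of fewer than $\kappa$ regular cardinals above $\kappa^{++}$, then $P$ has an antichain of size $\kappa$.
\item[(b)] If the pcf conjecture holds, then $P$ has $\lambda^\kappa$ antichains of size $\kappa$.
\end{itemize}
\end{thm}

A model in which the pcf conjecture fails is given in the preprint \cite{gitik2}. Our next theorem shows that a counterexample to the Milner--Sauer conjecture needs a failure of a special kind. Call a set $S$ of regular cardinals \emph{discrete} iff $\theta\notin\pcf(S\bks\{\theta\})$ for all $\theta\in S$.

\begin{thm}\label{sspace}
Assume $\lambda>\cf(\lambda)=\kappa>\omega$, and that either $2^{<\kappa}<\lambda$, or $\lambda=\aleph_\delta$ for some $\delta<\kappa^{+\omega}$.

If some poset of cofinality $\lambda$ has no antichain of size $\kappa$, then there are a set $a$ of fewer than $\kappa$ regular cardinals and a set $S\s\pcf(a)$, cofinal in $\lambda$ and of order type $\kappa$, with no discrete subset of size $\kappa$.
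\end{thm}

For $\kappa=\omega_1$, such an $S$ is an S-space in the pcf topology: it is hereditarily separable and not Lindel\"of. Martin's axiom rules this out.

\begin{thm}\label{ma}
Assume $\mathrm{MA}_{\aleph_1}$. Let $\lambda>\cf(\lambda)=\omega_1$, with $\lambda>2^{\aleph_0}$ or $\lambda<\aleph_{\omega_\omega}$.

Then every poset of cofinality $\lambda$ has an uncountable antichain.
\end{thm}

Hence, over any model of ZFC, a forcing of size $2^{\aleph_1}$ makes the conjecture true at all $\lambda$ of cofinality $\omega_1$: collapse $2^{\aleph_1}$ to $\aleph_2$, and force $\mathrm{MA}+2^{\aleph_0}=\aleph_2$. Such a forcing does not change pseudopowers above $2^{\aleph_1}$. Applied to Gitik's models, it yields cardinals at which the conjecture holds and the hypothesis of Theorem \ref{rinot} fails.

The proofs go through a structure theorem. One form of it is an analogue of Theorem \ref{pouzet} that needs no hypothesis beyond ZFC.

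\begin{thm}\label{tukey}
Assume $\kappa$ is regular and uncountable, $\sigma=(2^{<\kappa})^{++}$, and $P$ is a poset with no antichain of size $\kappa$. Order $[P]^{\le\sigma}$ by letting $Y\sqsubseteq Y'$ iff $Y\s\underline{Y'}$.

Then $[P]^{\le\sigma}$ is Tukey equivalent to $\prod a$ for some set $a$ of fewer than $\kappa$ regular cardinals. In particular, if every subset of $P$ of size $\le\sigma$ has an upper bound, then $P$ is Tukey equivalent to $\prod a$, and $\cf(P)$ is not singular.
\end{thm}

We do not decide the conjecture in ZFC, and we do not know whether a set $S$ as in Theorem \ref{sspace} can consistently exist.

\subsection{Notation}
The product $\prod b$ of a set of regular cardinals is ordered pointwise, and $\prod\emptyset$ is a single point. In a directed set, ``for all large $g$'' means ``for all $g$ above some $g_0$''. A map $\varphi:D\to E$ between directed sets is \emph{convergent} iff for each $e\in E$ we have $\varphi(d)\ge e$ for all large $d$. We say that $D$ and $E$ are \emph{Tukey equivalent} iff there are convergent maps in both directions. The number $\cov(\lambda,\mu,\kappa,2)$ is the least size of a subfamily of $[\lambda]^{<\mu}$ that contains a superset of each member of $[\lambda]^{<\kappa}$.

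\subsection{Organization of this paper}
Section 2 contains the pcf theory, in the form of lemmas about increasing families of sets indexed by a product.

In Section 3 we show that a poset with no antichain of size $\kappa$ is essentially the union of such a family, consisting of sets of small cofinality. Theorem \ref{tukey} is a corollary.

In Section 4 we apply this to posets of singular cofinality, and prove Theorems \ref{main}, \ref{sspace} and \ref{ma}.

\section{Increasing families}

We use the following results of Shelah \cite{Sh}; proofs may be found in \cite{AM}. Let $b$ be a \emph{progressive} set of regular cardinals, that is, $|b|<\min(b)$. For a cardinal $\mu$, let $J_{<\mu}[b]:=\{u\s b\mid\pcf(u)\s\mu\}$.

\begin{itemize}
\item[(P1)] $|\pcf(b)|\le2^{|b|}$. If $b\ne\emptyset$, then $\max\pcf(b)$ exists and equals $\cf(\prod b)$.
\item[(P2)] Any set of fewer than $\mu$ members of $\prod b$ is bounded modulo $J_{<\mu}[b]$.
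\item[(P3)] There are sets $b_\rho\s b$, for $\rho\in\pcf(b)$, such that each $J_{<\mu}[b]$ is generated by $\{b_\rho\mid\rho<\mu\}$. For $u\s b$, we have $\rho\in\pcf(u)$ iff $u\cap b_\rho\notin J_{<\rho}[b]$. Modulo $J_{<\rho}[b]$, the product $\prod b_\rho$ has an increasing cofinal sequence of length $\rho$.
\item[(P4)] If $z\s\pcf(b)$ is progressive, then $\pcf(z)\s\pcf(b)$, and each member of $\pcf(z)$ lies in $\pcf(z')$ for some $z'\s z$ with $|z'|\le|b|$.
\item[(P5)] If $b\neq\emptyset$ and $|b|<\mu=\cf(\mu)<\min(b)$, then there is $\mathcal H\s\prod b$ of size at most $\max\pcf(b)$ with the following property (see \cite[\S5]{AM}). For every set $x$ and all large regular $\chi$, there is an increasing continuous chain $\langle N_\xi\mid\xi\le\mu\rangle$ of elementary submodels of $H(\chi)$ of size $\mu$, such that $\mu\cup\{\mu,b,x\}\s N_0$, $\langle N_\eta\mid\eta\le\xi\rangle\in N_{\xi+1}$ for $\xi<\mu$, and $\langle\sup(N_\mu\cap\rho)\mid\rho\in b\rangle\in\mathcal H$.
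\item[(P6)] For regular $\kappa$, there is a sequence $\langle C_\varepsilon\mid\varepsilon<\kappa^{++}\rangle$ of subsets of $\kappa^{++}$ of order type $\kappa$, such that every club of $\kappa^{++}$ contains some $C_\varepsilon$.
\end{itemize}

Fix an infinite cardinal $\sigma$. In this section $b,c,d$ denote sets of at most $\sigma$ regular cardinals, all greater than $\sigma$. So any $\sigma$ members of $\prod b$ have an upper bound; we use this without further mention. Call $b$ \emph{thin} iff $|\pcf(b)|\le\sigma$.

\begin{defn}
A \emph{$b$-family} is a family of sets $\langle X_g\mid g\in\prod b\rangle$ such that $f\le g$ implies $X_f\s X_g$. For $u\s b$ and $g\in\prod b$, let
$$X(u,g):=\bigcup\{X_f\mid f\le g\text{ on }b\bks u\}.$$

An \emph{ideal} is a nonempty collection $\mathcal I$ of sets, closed under subsets and under unions of $\sigma$ members. Its \emph{chain spectrum} $\ch(\mathcal I)$ consists of the regular cardinals $\rho$ for which some increasing $\rho$-sequence of members of $\mathcal I$ has its union outside $\mathcal I$.
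\end{defn}

All members of $\ch(\mathcal I)$ exceed $\sigma$. For fixed $g$, the set $X(u,g)$ is the union of a $u$-family whose members are among the $X_f$. As $g$ varies, the sets $X(u,g)$ form a $(b\bks u)$-family with the same union as the original one.

\begin{obs}\label{local}
Assume $|\pcf(b)\cap\mu|\le\sigma$.

Then $J_{<\mu}[b]$ has a cofinal subfamily $\mathcal C$ of size $\le\sigma$. If a $b$-family $\langle X_g\rangle$ covers a set $B$ of size $<\mu$, then $B\s\bigcup_{e\in\mathcal C}X(e,g^*)$ for some $g^*$.
\end{obs}
\begin{proof}
By (P3), the finite unions of the sets $b_\rho$, $\rho<\mu$, serve as $\mathcal C$. For each $x\in B$ pick $g_x$ with $x\in X_{g_x}$, and bound these functions using (P2).
\end{proof}

The next lemma is the usual argument for computing the Tukey spectrum of a product; compare \cite[\S3]{gilton}.

\begin{lemma}\label{bound}
Assume $\theta>\sigma$ is regular, $\theta\notin\pcf(b)$, and $|\pcf(b)\cap\theta|\le\sigma$. Then every $\theta$-sequence in $\prod b$ has a bounded subsequence of length $\theta$.

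Consequently, if $b$ is thin and $\mathcal I$ is the ideal of all subsets of members of a $b$-family, then $\ch(\mathcal I)\s\pcf(b)$.
\end{lemma}
\begin{proof}
As $J_{<\theta}[b]=J_{<\theta^+}[b]$, the sequence has a bound $g$ modulo $J_{<\theta}[b]$. By Observation \ref{local}, there is a single $e\in J_{<\theta}[b]$ such that $\theta$ many terms are $\le g$ on $b\bks e$. Since $\cf(\prod e)<\theta$, there are $\theta$ many of these which are also bounded on $e$.

For the consequence, suppose $\langle L_\alpha\mid\alpha<\theta\rangle$ is increasing, with $L_\alpha\s X_{g_\alpha}$. If $g$ bounds $\theta$ many of the $g_\alpha$, then $\bigcup_\alpha L_\alpha\s X_g$.
\end{proof}

\begin{lemma}\label{absorb}
Assume $\mathcal I$ is an ideal, $b$ is thin, and $\pcf(b)\cap\ch(\mathcal I)=\emptyset$.

Then the union of any $b$-family of members of $\mathcal I$ belongs to $\mathcal I$.
\end{lemma}
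\begin{proof}
This is trivial for $b=\emptyset$, and otherwise we use induction on $\rho:=\max\pcf(b)$. Let $\langle X_g\rangle$ be the family, and let $\langle f_\alpha\mid\alpha<\rho\rangle$ be increasing and cofinal in $\prod b$ modulo $J:=J_{<\rho}[b]$. Put
$$L_\alpha:=\bigcup\{X_f\mid f\le_Jf_\alpha\}.$$
By Observation \ref{local}, $L_\alpha$ is a union of at most $\sigma$ sets $X(e,f_\alpha)$ with $e\in J$. Each of these is in $\mathcal I$ by the induction hypothesis, so $L_\alpha\in\mathcal I$. The sets $L_\alpha$ increase, their union is $\bigcup_gX_g$, and $\rho\notin\ch(\mathcal I)$.
\end{proof}

The following lemma says that $\prod c$ controls $\prod b$, except on sets of coordinates unrelated to $c$.

\begin{lemma}\label{transfer}
Assume $b$ is thin, and let $c$ be given. There are a map $G:\prod c\to\prod b$ and a family $\mathcal D$ of at most $\sigma$ subsets of $b$ such that:
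\begin{itemize}
\item[(a)] $\pcf(d)\cap\pcf(c)=\emptyset$ for all $d\in\mathcal D$;
\item[(b)] for each $f\in\prod b$ and all large $g\in\prod c$, there is $d\in\mathcal D$ with $f\le G(g)$ on $b\bks d$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the field of subsets of $b$ generated by the sets $b_\rho$, and let $\mathcal D$ consist of the $d\in\mathcal B$ satisfying (a). Put $s:=\pcf(b)\cap\pcf(c)$.

For $\rho\in s$, fix functions $f^\rho_\alpha\in\prod b$, $\alpha<\rho$, whose restrictions to $b_\rho$ are increasing and cofinal modulo $J_{<\rho}[b]$. Since some ultrapower of $c$ has cofinality $\rho$, we may also fix an order-preserving cofinal map $\pi_\rho:\prod c\to\rho$. Let $G(g):=\sup_{\rho\in s}f^\rho_{\pi_\rho(g)}$.

Let $f\in\prod b$. As $|s|\le\sigma$, all large $g$ satisfy, for every $\rho\in s$, that $f\le G(g)$ on $b_\rho$ modulo $J_{<\rho}[b]$. Fix such a $g$. By (P3), for each $\rho\in s$ there is $v_\rho\in\mathcal B$ such that $f\le G(g)$ on $v_\rho$ and $\rho\notin\pcf(b\bks v_\rho)$.

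Put $d_0:=b$. Given $d_k$, let $z_k:=\pcf(d_k)\cap\pcf(c)$. This set is progressive, so $\pcf(z_k)=z_k$ by (P4). If it is nonempty, it has a largest element $\rho_k$, and we put $d_{k+1}:=d_k\bks v_{\rho_k}$. The $\rho_k$ strictly decrease, so some $z_k$ is empty, and then $d_k$ is as required.
\end{proof}

Our last lemma uses club guessing in the manner of Shelah's construction of stationary sets in $I[\lambda]$ \cite{Sh420}.

\begin{lemma}\label{guess}
Assume $\kappa$ is regular, $\kappa^{++}\le\sigma$, and $|c|<\kappa$.

There is a family $\mathcal G$ of at most $\cf(\prod c)$ many $\kappa$-sequences in $\prod c$ with the following property. For every function $F:{}^{<\kappa}(\prod c)\to\prod c$, there is $\vec g=\langle g_i\mid i<\kappa\rangle\in\mathcal G$ such that $F(\vec g\rest i)\le g_{i+1}$ for all $i<\kappa$.
\end{lemma}
\begin{proof}
We may assume that $c\ne\emptyset$. Put $\mu:=\kappa^{++}$, and take $\mathcal H$ from (P5) and $\vec C$ from (P6). For each $h\in\mathcal H$ whose values all have cofinality $\mu$, fix a sequence $\langle h_\xi\mid\xi<\mu\rangle$ which, at each $\rho\in c$, is increasing, continuous and cofinal in $h(\rho)$. Let $\mathcal G$ consist of all sequences $\langle h_\xi\mid\xi\in C_\varepsilon\rangle$, reindexed by $\kappa$.

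Given $F$, take a chain as in (P5) for $x=(F,\vec C)$, and let $h\in\mathcal H$ be the function $\rho\mapsto\sup(N_\mu\cap\rho)$. For each $\rho\in c$, the sequence $\langle\sup(N_\xi\cap\rho)\mid\xi<\mu\rangle$ is also increasing, continuous and cofinal in $h(\rho)$. Hence there is a club of $\xi<\mu$ such that $h_\xi(\rho)=\sup(N_\xi\cap\rho)$ for all $\rho\in c$. Let $C_\varepsilon=\{\xi_i\mid i<\kappa\}$ be contained in this club, enumerated increasingly, and put $g_i:=h_{\xi_i}$.

The sequence $\vec g\rest i$ is definable from $c$, $C_\varepsilon$ and $\langle N_\eta\mid\eta\le\xi_i\rangle$. So $F(\vec g\rest i)\in N_{\xi_{i+1}}$, and since $c\s N_0$, we get $F(\vec g\rest i)\le g_{i+1}$.
\end{proof}

\section{Narrow posets}

In this section $\kappa$ is a regular uncountable cardinal and $\lambda$ is any cardinal. We do not assume that $\kappa=\cf(\lambda)$.

\begin{defn}
A cardinal $\sigma$ is \emph{suitable} for $(\kappa,\lambda)$ iff:
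\begin{itemize}
\item[(a)] $\kappa^{++}\le\sigma<\lambda$ and $\cf([\sigma]^{<\kappa},\s)=\sigma$;
\item[(b)] $|\pcf(b)\cap\lambda|\le\sigma$ for every set $b$ of fewer than $\kappa$ regular cardinals above $\sigma$.
\end{itemize}
\end{defn}

\begin{obs}\label{suit}
A cardinal $\sigma<\lambda$ is suitable in each of these cases:
\begin{itemize}
\item[(a)] $\sigma=(2^{<\kappa})^{++}$;
\item[(b)] $\sigma=\kappa^{+n}$ with $2\le n<\omega$, and $\lambda=\aleph_\delta$ with $|\delta|\le\sigma$;
\item[(c)] $\sigma=\kappa^{++}$, and $|\pcf(b)\cap\lambda|<\kappa$ for every set $b$ of fewer than $\kappa$ regular cardinals above $\sigma$.
\end{itemize}
\end{obs}
\begin{proof}
In case (a), use $\sigma^{<\kappa}=\sigma$ and (P1). In the other cases, use $\cf([\kappa^{+n}]^{<\kappa},\s)=\kappa^{+n}$.
\end{proof}

Fix a suitable $\sigma$ for the rest of the section.

\begin{defn}
Assume $A$ is a poset.

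$A$ is \emph{narrow} iff there is no sequence $\langle x_i\mid i<\kappa\rangle$ in $A$ with $x_i\not\le x_j$ for all $i<j$. A set $X\s A$ is \emph{small} iff $\cf_A(X)\le\sigma$. The small sets form an ideal, whose chain spectrum we denote by $\ch(A)$. Finally, $A$ is \emph{represented} iff it is the union of a $\ch(A)$-family of small sets.
\end{defn}

Subsets of narrow posets are narrow. In a representation we may, and always will, take the sets to be downward closed. Every small set is then contained in one of them.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] A poset $P$ with no antichain of size $\kappa$ has a narrow cofinal subset of size $\cf(P)$.
\item[(b)] If $A$ is narrow and $R\s A$, then $R\s\overline t$ for some $t\in[R]^{<\kappa}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Enumerate a cofinal set of least size, and discard every element that lies below an earlier one. What remains is cofinal. Suppose it contains $\langle x_i\mid i<\kappa\rangle$ with $x_i\not\le x_j$ for $i<j$. A subsequence of length $\kappa$ is increasing in the enumeration, and this subsequence is an antichain.

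(b) Otherwise we could choose $x_j\in R\bks\overline{\{x_i\mid i<j\}}$ for all $j<\kappa$.
\end{proof}

\begin{lemma}\label{chains}
Assume $A$ is a poset, $\omega\le\nu\le\sigma$, and $|\ch(A)|\ge\nu$.

Then $A$ has $\sigma^\nu$ antichains of size $\nu$. In particular, if $A$ is narrow, then $|\ch(A)|<\kappa$.
\end{lemma}
\begin{proof}
Let $\langle\rho_i\mid i<\nu\rangle$ be increasing in $\ch(A)$, and let $\langle L^i_\alpha\mid\alpha<\rho_i\rangle$ witness $\rho_i\in\ch(A)$. We choose $\alpha_i<\rho_i$ by recursion on $i$. For $f\in\prod_{j>i}\rho_j$, let $V_f$ be the downward closure of
$$\bigcup_{k<i}L^k_{\alpha_k}\cup\bigcup_{j>i}L^j_{f(j)}.$$
This is a small set. We require that $|L^i_{\alpha_i}\bks V_f|\ge\sigma$ for every $f$.

If no $\alpha_i$ were adequate, each $\alpha<\rho_i$ would have some $f_\alpha$ with $|L^i_\alpha\bks V_{f_\alpha}|<\sigma$. Since $\rho_i<\rho_j$ for $j>i$, one $f$ bounds all the $f_\alpha$. Then $\bigcup_\alpha L^i_\alpha\bks V_f$ is an increasing union of sets of size $<\sigma$, so has size $\le\sigma$. This makes $\bigcup_\alpha L^i_\alpha$ small, a contradiction.

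Now let $X_i:=L^i_{\alpha_i}\bks\bigcup_{j\ne i}\underline{L^j_{\alpha_j}}$. Each $X_i$ has size at least $\sigma$, and members of different $X_i$ are incomparable. So every transversal is an antichain.
\end{proof}

We aim to show, by induction on cardinality, that all narrow posets of size $\le\lambda$ are represented. The next three lemmas prepare the inductive step, and they share the following assumptions:
\begin{itemize}
\item[$(*)$] $A$ is narrow, $B\s A$ is not small, $\tau:=|B|<\lambda$, and every subset of $A$ of size $\le\tau$, viewed as a poset in its own right, is represented.
\end{itemize}
Smallness refers to $A$ unless stated otherwise. The \emph{trace} of $y\in A$ is the set $B\cap\underline{\{y\}}$.

Call a set $b$ of fewer than $\kappa$ regular cardinals above $\sigma$ \emph{low} iff $\pcf(b)\s\tau^+$. By suitability, low sets are thin. Combining $(*)$ with Lemma \ref{chains} and Observation \ref{local} for $\mu=\tau^+$, we get:
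\begin{itemize}
\item[$(**)$] Every $E\s A$ of size $\le\tau$ is covered by at most $\sigma$ families, each a $b$-family for some low $b$, whose members are downward closed in $E$ and small in $E$.
\end{itemize}

\begin{defn}
Assume $c$ is low. A set $E\s B$ is \emph{$c$-null} iff it is covered by at most $\sigma$ families of small subsets of $B$, each a $d$-family for some low $d$ with $\pcf(d)\cap\pcf(c)=\emptyset$.
\end{defn}

A union of $\sigma$ many $c$-null sets is $c$-null.

\begin{lemma}\label{escape}
Assume $(*)$, $c$ is low, and $E\s B$ is not $c$-null.

Then there is a map $\ell_E:\prod c\to[E]^{\le\sigma}$ such that, for each $Y\in[A]^{\le\sigma}$, we have $\ell_E(g)\not\s\underline Y$ for all large $g$.
\end{lemma}
\begin{proof}
One of the families given by $(**)$, say $\langle X_f\mid f\in\prod b\rangle$, has a union that is not $c$-null. Choose $Z_f\in[E]^{\le\sigma}$ with $X_f\s\underline{Z_f}$, and take $G$ and $\mathcal D$ from Lemma \ref{transfer}.

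For $d\in\mathcal D$, the sets $X(b\bks d,f)$ form a $d$-family with the same union, so they cannot all be small. As $|\mathcal D|\le\sigma$, there is a single $f^*$ such that $X(b\bks d,f^*)$ is not small for any $d\in\mathcal D$. Put $\ell_E(g):=Z_{\max(G(g),f^*)}$.

Let $Y\in[A]^{\le\sigma}$. For each $d\in\mathcal D$, pick $f_d$ such that $f_d\le f^*$ on $d$ and $X_{f_d}\not\s\underline Y$. Let $f$ bound all the $f_d$. For all large $g$, there is $d\in\mathcal D$ with $f\le G(g)$ on $b\bks d$. Then $f_d\le\max(G(g),f^*)$, so $X_{f_d}\s\underline{\ell_E(g)}$, and hence $\ell_E(g)\not\s\underline Y$.
\end{proof}

The next lemma is the heart of the proof. It shows that few sets suffice to cover all traces, although $[B]^{<\kappa}$ may have cofinality above $\lambda$. The device of exhausting a member of a covering family by an increasing sequence of downward closed sets is adapted from \cite[Theorem 2.6]{rinot}. Here covering families are needed only for sets of size $\sigma$.

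\begin{lemma}\label{trace}
Assume $(*)$, and that $c$ is low.

Then there is a family $\mathcal K_c$ of at most $\tau$ many $c$-null sets such that every trace is contained in a member of $\mathcal K_c$.
\end{lemma}
\begin{proof}
Fix the maps $\ell_E$ of Lemma \ref{escape} and the family $\mathcal G$ of Lemma \ref{guess}; note that $|\mathcal G|\le\tau$. For each $Z\in[B]^{\le\sigma}$, fix a cofinal $\mathcal T(Z)\s[Z]^{<\kappa}$ of size $\le\sigma$.

Given sequences $\langle g_m\mid m<i\rangle$ in $\prod c$ and $\langle y_m\mid m<i\rangle$ in $A$, where $i<\kappa$, put $Y_i:=\{y_m\mid m<i\}$ and define by recursion on $i$:
\begin{align*}
Z_i&:=\bigcup\{\ell_E(g_m)\mid k,m<i,\ E\in\mathcal E_k\text{ is not $c$-null}\},\\
\mathcal E_i&:=\Bigl\{B\bks\overline{T\bks\underline{Y_i}}\Bigm| k\le i,\ T\in\mathcal T(Z_k)\Bigr\}.
\end{align*}
Here $Z_k$ and $\mathcal E_k$ are computed from the restrictions of the two sequences to $k$. The sets $Z_i$ increase, and $|Z_i|,|\mathcal E_i|\le\sigma$.

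Suppose the lemma fails. We choose $y_i\in A$ by recursion on $i<\kappa$. Given $\langle y_m\mid m<i\rangle$, at most $\tau$ sets belong to $\mathcal E_i$ as computed from $\vec g\rest i$ for some $\vec g\in\mathcal G$. Choose $y_i$ so that its trace is not contained in any of these sets that is $c$-null. Let $Y:=\{y_i\mid i<\kappa\}$.

From now on the $y_i$ are fixed. For a sequence $s$ of length $i<\kappa$ in $\prod c$, compute $\mathcal E_i$ from $s$. By Lemma \ref{escape}, there is $F(s)\in\prod c$ such that $\ell_E(g)\not\s\underline Y$ whenever $g\ge F(s)$ and $E\in\mathcal E_i$ is not $c$-null. Pick $\vec g\in\mathcal G$ with $F(\vec g\rest i)\le g_{i+1}$ for all $i$, and compute all the $Z_i$ and $\mathcal E_i$ from $\vec g$.

Put $Z:=\bigcup_{i<\kappa}Z_i$ and $R:=Z\bks\underline Y$. By Lemma \ref{basic}(b), there is $t\in[R]^{<\kappa}$ with $R\s\overline t$. Find $k<\kappa$ and $T\in\mathcal T(Z_k)$ with $t\s T$. As $|T|<\kappa$, there is $i\ge k$ with $T\bks\underline{Y_i}=T\bks\underline Y$. This set lies between $t$ and $R$, so its upward closure is $\overline R$. Therefore
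$$E:=B\bks\overline R\in\mathcal E_i.$$

No member of $R$ is below $y_i$, so the trace of $y_i$ is contained in $E$. By the choice of $y_i$, the set $E$ is not $c$-null. Hence $\ell_E(g_{i+1})\s Z_{i+2}$, and
$$\ell_E(g_{i+1})\s Z\cap E\s Z\bks R\s\underline Y.$$
This contradicts $g_{i+1}\ge F(\vec g\rest i)$.
\end{proof}

\begin{lemma}\label{separate}
Assume $(*)$, and let $a:=\ch(A)$.

Then $A$ is the union of an $a$-family $\langle D_g\rangle$ of downward closed sets, none of which contains $B$.
\end{lemma}
\begin{proof}
By Lemma \ref{chains}, $|a|<\kappa$. Let $\mathcal C$ be a cofinal subfamily of $J_{<\tau^+}[a]$ of size $\le\sigma$. Its members are low. For $c\in\mathcal C$, take $\mathcal K_c$ from Lemma \ref{trace}, and for each member of $\mathcal K_c$ fix families witnessing that it is $c$-null. There are at most $\tau$ such \emph{witnessing families} altogether, each indexed by a product of cofinality $\le\tau$. So there is a set $A'$ of size $\tau$, with $B\s A'\s A$, such that every member of every witnessing family is contained in $\underline Y$ for some $Y\in[A']^{\le\sigma}$.

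\smallskip
\emph{Step 1. There is an $a$-family $\langle X_g\rangle$ of small subsets of $B$ such that the trace of each $y\in A'$ is contained in some $X_g$.}

Apply $(**)$ to $A'$, and let $\langle W_f\mid f\in\prod b\rangle$ be one of the resulting families. Apply Lemma \ref{transfer} to $b$ and $a$, obtaining $G$ and $\mathcal D$. For $d\in\mathcal D$ we have $\pcf(d)\cap\ch(A)=\emptyset$, so each set $W(d,f)$ is small by Lemma \ref{absorb}. Thus
$$W'_g:=\bigcup_{d\in\mathcal D}W(d,G(g))$$
is small for every $g\in\prod a$, and each $W_f$ is contained in $W'_g$ for all large $g$. It follows that the sets $W''_g:=\bigcap_{g'\ge g}W'_{g'}$ form an $a$-family of small sets, and that each $W_f$ is contained in one of them.

Let $X_g$ be the union of the sets $B\cap W''_g$ over the at most $\sigma$ families given by $(**)$. Every $y\in A'$ lies in some $W_f$, which is downward closed in $A'$ and so contains the trace of $y$.

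\smallskip
\emph{Step 2. There is $c\in\mathcal C$ such that $B\not\s X(a\bks c,g)$ for all $g$.}

Otherwise there is a single $g_0$ with $B\s X(a\bks c,g_0)$ for all $c\in\mathcal C$. For $x\in B$ and $c\in\mathcal C$, pick $f_{x,c}$ such that $x\in X_{f_{x,c}}$ and $f_{x,c}\le g_0$ on $c$. Put $f_x:=\sup_{c\in\mathcal C}f_{x,c}$. By (P2), some $g_1$ bounds all the $f_x$ modulo $J_{<\tau^+}[a]$. Given $x$, choose $c\in\mathcal C$ with $f_x\le g_1$ on $a\bks c$. Then $f_{x,c}\le\max(g_0,g_1)$. Hence $B\s X_{\max(g_0,g_1)}$, although $B$ is not small.

\smallskip
\emph{Step 3. For $c$ as in Step 2, every trace is contained in one of the sets $K_g:=X(a\bks c,g)$.}

Let $\mathcal J$ be the ideal of all subsets of the sets $K_g$. These sets form a $c$-family, so $\ch(\mathcal J)\s\pcf(c)$ by Lemma \ref{bound}. By Step 1, $\mathcal J$ contains the traces of all members of $A'$, and hence all members of all witnessing families. A witnessing family for a member of $\mathcal K_c$ is a $d$-family with $d$ thin and $\pcf(d)\cap\pcf(c)=\emptyset$. By Lemma \ref{absorb}, its union is in $\mathcal J$. So $\mathcal K_c\s\mathcal J$, and $\mathcal J$ contains every trace.

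\smallskip
Finally, let $D_g$ be the set of all $y\in A$ whose trace is contained in $K_g$. These sets are downward closed, and by Step 3 they form an $a$-family covering $A$. If $B\s D_g$, then $B\s K_g$, contrary to Step 2.
\end{proof}

\begin{thm}\label{structure}
Assume $\sigma$ is suitable for $(\kappa,\lambda)$.

Then every narrow poset $A$ of size $\le\lambda$ is the union of a $\ch(A)$-family of small sets, and $|\ch(A)|<\kappa$.
\end{thm}
\begin{proof}
Put $a:=\ch(A)$; then $|a|<\kappa$ by Lemma \ref{chains}. We argue by induction on $|A|$, the case $|A|\le\sigma$ being trivial. By the induction hypothesis, $(*)$ holds for every non-small $B\s A$ with $|B|<|A|$.

We try to define $a$-families $\langle D^i_g\rangle$ by recursion on $i<\kappa$. At stage $i$, put $E^i_g:=\bigcap_{k<i}D^k_g$, with $E^0_g:=A$. If there are $g_i\in\prod a$ and a non-small $B_i\s E^i_{g_i}$ with $|B_i|<|A|$, let $\langle D^i_g\rangle$ be given by Lemma \ref{separate} for $B_i$. Otherwise stop.

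Suppose we never stop. Let $g$ bound all the $g_i$, and pick $x_i\in B_i\bks D^i_g$. For $i<j$ we have $x_j\in D^i_{g_j}\s D^i_g$, and $D^i_g$ is downward closed. So $x_i\not\le x_j$, contradicting narrowness.

Thus we stop at some stage $i$. The sets $E_g:=E^i_g$ form an $a$-family covering $A$, and all their subsets of size $<|A|$ are small. Write $A$ as an increasing union $\bigcup_{\alpha<\theta}A_\alpha$, where $\theta:=\cf(|A|)$ and $|A_\alpha|<|A|$. Each set $E_g\cap A_\alpha$ is small. If $\theta\notin a$, it follows that each $E_g$ is small, and we are done. If $\theta\in a$, use the family $\langle E_g\cap A_{g(\theta)}\mid g\in\prod a\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tukey}]
Let $A\s P$ be narrow and cofinal. Then $[A]^{\le\sigma}$ is cofinal in $[P]^{\le\sigma}$, so we may work in $A$. By Observation \ref{suit}(a), $\sigma$ is suitable for $(\kappa,|A|+\sigma^+)$. Let $a:=\ch(A)$, and let $\langle X_g\rangle$ be given by Theorem \ref{structure}. Choosing $Z_g\in[A]^{\le\sigma}$ with $X_g\s\underline{Z_g}$, we get a convergent map $g\mapsto Z_g$.

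Conversely, for $\rho\in a$ let $\langle L^\rho_\alpha\mid\alpha<\rho\rangle$ witness $\rho\in\ch(A)$. For $Y\in[A]^{\le\sigma}$, let $\varphi(Y)(\rho)$ be the least $\alpha$ with $L^\rho_\alpha\not\s\underline Y$. Given $g\in\prod a$, the set $\bigcup_{\rho\in a}L^\rho_{g(\rho)}$ is small, so $\varphi(Y)\ge g$ for all large $Y$. Thus $\varphi$ is convergent.

If all members of $[P]^{\le\sigma}$ are bounded, then the singletons are cofinal in $[P]^{\le\sigma}$. So $P$ is Tukey equivalent to $\prod a$, and $\cf(P)=\cf(\prod a)$ is $1$ or regular, by (P1).
\end{proof}

\section{Existence of an antichain}

The \emph{Tukey spectrum} $\Sp(A)$ of a poset $A$ (cf.\ \cite{gilton}) consists of the regular cardinals $\theta$ for which there is a sequence $\langle x_\alpha\mid\alpha<\theta\rangle$ in $A$ such that $\{\alpha\mid x_\alpha\le y\}$ is bounded in $\theta$ for every $y\in A$.

\begin{lemma}\label{unbounded}
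Assume $\lambda$ is singular, $\sigma$ is suitable for $(\kappa,\lambda)$, and $A$ is a narrow poset with $\cf(A)=|A|=\lambda$. Let $a:=\ch(A)$.

Then $\Sp(A)\cap\pcf(a)\cap\lambda$ is unbounded in $\lambda$.
\end{lemma}
\begin{proof}
Let $\sigma+\cf(\lambda)\le\nu<\lambda$. Since $A$ is a union of $\cf(\lambda)$ sets of size $<\lambda$, there is $B\s A$ with $|B|<\lambda$ and $\cf_A(B)>\nu$, as observed in \cite{HaSa}. Choose such a $B$ of least size $\theta$, so that $\nu<\theta<\lambda$. By minimality, $\cf_A(X)<\theta$ implies $\cf_A(X)\le\nu$. Hence $\cf_A(B)=\theta$. Also $\theta$ is regular, since otherwise $\cf_A(B)\le\nu\cdot\cf(\theta)<\theta$.

Suppose that $\theta\notin\Sp(A)\cap\pcf(a)$. Let $\langle X_g\rangle$ be a representation of $A$ by downward closed sets, and put $J:=J_{<\theta}[a]$. We claim that there are functions $g_x$, for $x\in B$, such that $x\in X_{g_x}$ and $\{g_x\mid x\in B\}$ is bounded modulo $J$.

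If $\theta\notin\pcf(a)$, then $J=J_{<\theta^+}[a]$, and any choice works by (P2). Otherwise $\theta\notin\Sp(A)$. Let $\langle f_\alpha\mid\alpha<\theta\rangle$ be increasing and cofinal in $\prod a_\theta$ modulo $J$, and put
$$Q_\alpha:=\bigcup\{X_g\mid g\rest a_\theta\le_Jf_\alpha\}.$$
These downward closed sets increase and cover $A$. If we could pick $x_\alpha\in B\bks Q_\alpha$ for all $\alpha$, these points would witness $\theta\in\Sp(A)$. So $B\s Q_\alpha$ for some $\alpha$, and we may choose the $g_x$ with $g_x\rest a_\theta\le_Jf_\alpha$. By (P2) they are bounded modulo $J_{<\theta^+}[a]$, which is generated by $J$ and $a_\theta$. The claim follows.

Let $g^*$ be a bound modulo $J$. As $J$ has a cofinal subfamily of size $\le\sigma$, the set $B$ is covered by at most $\sigma$ sets $X(e,g^*)$ with $e\in J$. For each of them, $\cf_A(X(e,g^*))\le\sigma\cdot\cf(\prod e)<\theta$. Hence $\cf_A(B)<\theta$, a contradiction.
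\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\kappa=\omega$, both parts follow from Theorem \ref{rinot}, so let $\kappa>\omega$.

(a) By Observation \ref{suit}(c), $\sigma:=\kappa^{++}$ is suitable for $(\kappa,\lambda)$. If $P$ has no antichain of size $\kappa$, it has a narrow cofinal subset $A$ of size $\lambda$. Then $\ch(A)$ is a set of fewer than $\kappa$ regular cardinals above $\sigma$. By Lemma \ref{unbounded}, $\pcf(\ch(A))\cap\lambda$ is unbounded in $\lambda$, so it has size at least $\kappa$. This contradicts the hypothesis.

(b) If $\lambda^{<\kappa}=\lambda$, then Theorem \ref{rinot} applies. Otherwise, since $\cf(\lambda)=\kappa$, there is a regular $\mu$ with $\kappa<\mu<\lambda$ and $\mu^{<\kappa}>\lambda$. Then $\mu^\kappa=\lambda^\kappa$, so we are done if $P$ has an antichain of size $\mu$.

If it has none, apply the preceding results with $\mu$ in place of $\kappa$. By the pcf conjecture, $\sigma:=\mu^{++}$ is suitable for $(\mu,\lambda)$. Lemmas \ref{basic} and \ref{unbounded} give a cofinal $A\s P$ such that $\pcf(\ch(A))$ is unbounded in $\lambda$. By the pcf conjecture again, $|\ch(A)|\ge\kappa$. Now Lemma \ref{chains} provides $\sigma^\kappa=\lambda^\kappa$ antichains of size $\kappa$.
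\end{proof}

\begin{lemma}\label{discrete}
Under the assumptions of Lemma \ref{unbounded}, the set $\Sp(A)\cap\pcf(a)\cap\lambda$ has no discrete subset of size $\kappa$.
\end{lemma}
\begin{proof}
Suppose $S$ is such a subset. For $\theta\in S$, let $\langle x^\theta_\alpha\mid\alpha<\theta\rangle$ witness $\theta\in\Sp(A)$, and for $y\in A$ put
$$\varphi_y(\theta):=\sup\{\alpha+1\mid x^\theta_\alpha\le y\}<\theta.$$

Fix $\rho\in S$. We have $\rho\notin\pcf(S\bks\{\rho\})$, and $\pcf(S\bks\{\rho\})\s\pcf(a)$ by (P4). So Lemma \ref{bound} gives $I_\rho\in[\rho]^\rho$ and $h_\rho\in\prod(S\bks\{\rho\})$ such that $\varphi_{x^\rho_\alpha}\le h_\rho$ on $S\bks\{\rho\}$ for all $\alpha\in I_\rho$.

Since $|S|<\min(S)$, for each $\theta\in S$ we can pick $\alpha_\theta\in I_\theta$ with $\alpha_\theta\ge h_\rho(\theta)$ for all $\rho\in S\bks\{\theta\}$. If $\theta\ne\rho$ and $x^\theta_{\alpha_\theta}\le x^\rho_{\alpha_\rho}$, then $\alpha_\theta<h_\rho(\theta)$, which is false. So $\{x^\theta_{\alpha_\theta}\mid\theta\in S\}$ is an antichain of size $\kappa$, contradicting narrowness.
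\end{proof}

\begin{proof}[Proof of Theorem \ref{sspace}]
By Observation \ref{suit}, some $\sigma$ is suitable for $(\kappa,\lambda)$. Pass to a narrow cofinal subset $A$ of size $\lambda$, and put $a:=\ch(A)$. By Lemma \ref{unbounded}, there is $S\s\Sp(A)\cap\pcf(a)$, cofinal in $\lambda$ and of order type $\kappa$. Now apply Lemma \ref{discrete}.
\end{proof}

For the last theorem we need Balogh's extension of a theorem of Szentmikl\'ossy \cite{szent}.

\begin{thm}[Balogh \cite{balogh}]\label{balogh}
Assume $\mathrm{MA}_{\aleph_1}$. In a compact Hausdorff space of countable tightness, every locally countable subspace of size $\aleph_1$ is a countable union of discrete subspaces.
\end{thm}

\begin{proof}[Proof of Theorem \ref{ma}]
Suppose not. Let $\sigma$, $a$ and $S$ be as in the proof of Theorem \ref{sspace}, with $\kappa=\omega_1$. Thus $a$ is countable, and $\Omega:=\pcf(a)\cap\lambda$ satisfies $|\Omega|\le\sigma<\min(\Omega)$. For $Z\s\Omega\cup\{\lambda\}$, let
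$$\cl(Z):=Z\cup\{\min(\rho,\lambda)\mid\rho\in\pcf(Z\cap\Omega)\}.$$
By (P4), this is the closure operator of a countably tight topology on $\Omega\cup\{\lambda\}$.

The space is compact. Indeed, by (P1) every nonempty closed set has a largest element. Given an open cover, repeatedly remove a member containing the largest remaining point. The largest remaining point decreases, so the process ends after finitely many steps.

The space is Hausdorff. Given points $\theta<\theta'$, let $u\s\Omega$ be the set that (P3), applied to $\Omega$, attaches to $\theta$. The closed sets $\cl(u)$ and $\cl((\Omega\bks u)\cup\{\lambda\})$ cover the space. The first omits $\theta'$ and the second omits $\theta$.

Finally, each set $\Omega\cap(\theta+1)$ with $\theta\in\Omega$ is open, so $S$ is locally countable. By Theorem \ref{balogh}, $S$ has an uncountable discrete subspace. Such a subspace is a discrete set in the sense of Section 1, contradicting Lemma \ref{discrete}.
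\end{proof}

\end{document}
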